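# Fair Data Exchange in Optimal Time and Against Coalitions

Claude

*Autonomous unpublished manuscript*

## Abstract

Under the fair-exchange contract of Hakim, Papadimitriou and Yannakakis, agents collect costly data and each pair swaps the smaller of their two amounts. For interchangeable samples, those authors compute the maximal equilibrium in $O(n^2)$ time. They show that it is Pareto-optimal and that, when contributions are enforced, no single agent gains by misreporting. We strengthen each of these conclusions.

We compute the maximal equilibrium deterministically in $O(n\log n)$ time. This is optimal: the number of queries to the agents' data levels needed to find any equilibrium is $(1+o(1))\,n\log_2 n$, even with randomization. We then allow arbitrary concave benefits, which capture heterogeneous and overlapping data, any exchange graph, and continuous or discrete collection. A canonical equilibrium still exists, and it is Pareto-optimal for every coalition. It can be implemented against coalitions without requiring anyone to contribute, by capping how much each agent may exchange. The cap cannot be dropped, and when best responses are unique no other deterministic choice of caps is truthful.

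## 1 Introduction

A laboratory that pools measurements with its peers would like them to do the measuring. If the members of a consortium cannot pay one another, the only reward for collecting data is access to more data. Hakim, Papadimitriou and Yannakakis [HPY26] showed that a very simple rule provides this reward. In their *fair-exchange contract*, agents who collect $x_i$ and $x_j$ samples give each other $\min\{x_i,x_j\}$ samples. The resulting game has a maximal equilibrium, which is Pareto-optimal and can be elicited truthfully.

Several obstacles remain for a large consortium. Every agent reports $n$ numbers, and the algorithm reads about half of them. Truthfulness is proved against one liar at a time, and the platform must either compel contributions or exclude agents who fall short. All samples must also be interchangeable: heterogeneous and overlapping data are the first two open questions in [HPY26].

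We address these obstacles by viewing the equilibrium as the outcome of an ascending clock from which agents retire. The outcome does not depend on the order of the clock's moves. An algorithm can therefore retire any agent known to be satisfied, without finding the least eager one, and this freedom leads to near-linear time. The same description gives the incentive guarantees without using supermodularity.

### 1.1 Overview of Results

We call the model of [HPY26], with interchangeable samples on the complete graph, the *basic model*.

- **Maximal equilibrium for general data (Section 3).** For concave benefits and convex costs, there is a unique lexicographically maximal equilibrium. In the basic model it is the maximal equilibrium of [HPY26].

- **Optimal algorithm (Section 4).** In the basic model, we compute the maximal and minimal equilibria in $O(n\log n)$ time, improving on $O(n^2)$. Finding any equilibrium requires $n\log_2 n-O(n\log\log n)$ level queries. The algorithm is our main technical contribution.

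- **Truthfulness and Pareto optimality for coalitions (Section 5).** In the general model, no coalition has a Pareto-improving deviation from the maximal equilibrium. If the platform only caps exchange, no joint misreport, followed by any collection behavior, strictly helps all the deviators. Without the cap no rule is truthful. For agents with unique best responses, ours is the only truthful deterministic rule.

- **Graph and discrete extensions (Sections 6 and 7).** On any graph, an agent of degree $d$ needs to reveal only $\lfloor\log_2(d+1)\rfloor+1$ of its $d+1$ levels. On the complete graph this matches the lower bound, including its leading constant. Both algorithms extend to integer collection.

### 1.2 Related Work

The closest work is [HPY26]. The contract, the data levels and the bottom-up construction are theirs. So is the idea of proving Pareto optimality by examining the first agent who moves up. Work on exchange economies, such as [BGI+24] and [AC26], treats coalitions and rich utilities, but for datasets that have already been collected.

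The basic model has a classical counterpart. If the totals accessed are $0=t_{(0)}\le t_{(1)}\le\dots\le t_{(n)}$, the corresponding collections are
$$x_{(r)}=\sum_{q\le r}\frac{t_{(q)}-t_{(q-1)}}{n-q+1}.$$
This is serial cost sharing of an excludable public good [Mou94]. Coalitional truthfulness in the basic model under full enforcement should therefore be credited to Moulin; see also [MS92, MS01]. That correspondence does not cover graphs or heterogeneous data, where there is no single good whose cost is shared. Our incentive proofs borrow two techniques from this literature. One is to examine the first point where two runs differ, as in [MRS09]. The other is to replace types one at a time by inflexible ones. Strong equilibria for pairwise-minimum rewards also appear in [AH12], where agents divide a budget among edges.

The quadratic algorithm of [HPY26] coincides with Lawler's rule [Law73] for minimizing the maximum cost of unit jobs on one machine. Faster methods are known for special costs, such as weighted tardiness [FF90]. We know of no earlier $O(n\log n)$ bound for arbitrary monotone costs. Our algorithm does speculative work on a constant fraction of the agents, in the spirit of selection with soft heaps [KKZZ19]. The halving argument in Section 6 is familiar from distributed threshold monitoring [CMY11].

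## 2 Model

Each agent $i\in[n]$ chooses a collection level $x_i\in L$. The set $L$ is common to all agents and is either $\mathbb R_{\ge0}$ or $\mathbb Z_{\ge0}$. We write $X\wedge z$ for the vector $(\min\{x_j,z\})_j$. All equilibria are in pure strategies.

### 2.1 Outcomes and payoffs

The *type* of agent $i$ is a pair $(B_i,C_i)$. The benefit $B_i(\xi)$ is the value of holding $\xi_j$ samples from each agent $j$. It is continuous, concave and nondecreasing on $\mathbb R^n_{\ge0}$. The cost $C_i$ is continuous and convex, and $B_i(z,\dots,z)-C_i(z)\to-\infty$ as $z\to\infty$. Under fair exchange,
$$U_i(X)=B_i(X\wedge x_i)-C_i(x_i).$$

This includes the following settings.

- *The basic model.* Here $L=\mathbb R_{\ge0}$, $C_i(x)=c_ix$ with $c_i>0$, and $B_i(\xi)=b_i(\sum_j\xi_j)$, where $b_i'(t)\to0$.
- *The graph model.* The sum instead runs over $i$ and its neighbors.
- *Heterogeneous data.* Agents collect different kinds of data, which $B_i$ may treat as substitutes or complements.
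- *Overlapping data.* Suppose each sample of $j$ is record $e$ with probability $q_{je}<1$, independently, and $i$ values that record at $w_{ie}\ge0$. The expected value of the distinct records held is $\sum_e w_{ie}\bigl(1-\prod_j(1-q_{je})^{\xi_j}\bigr)$, which is concave and nondecreasing.

We use three properties of the payoffs. They hold even if some entries of $X_{-i}$ are $\infty$.

**(F1) Truncation.** $U_i(y,X_{-i})$ depends on $X_{-i}$ only through $X_{-i}\wedge y$.

**(F2) Positive spillovers.** $U_i(y,X_{-i})$ is nondecreasing in $X_{-i}$.

**(F3) Concavity.** The function $y\mapsto U_i(y,X_{-i})$ is concave and has a largest maximizer $\rho$ on $L$. It is nondecreasing on $L\cap[0,\rho]$ and strictly decreasing on $L\cap[\rho,\infty)$.

The first two are immediate. For the third, a nondecreasing concave function of concave functions is concave, and the payoff is continuous and tends to $-\infty$.

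A type is *strict* if the maximizer in (F3) is unique for every $X_{-i}\in L^{n-1}$. For example, strictly convex costs suffice when $L=\mathbb R_{\ge0}$.

### 2.2 Data levels

In the basic and graph models, let $s_i^K$ and $\tilde s_i^K$ be the largest and smallest maximizers of $b_i(t)-c_it/K$ over $t\ge0$, for $K\ge1$. These are the *$K$-data levels* and *min-$K$-data levels* of [HPY26]. Both are nondecreasing in $K$.

As in that paper, algorithms receive a table of levels as input. A *query* reads one entry. Queries, comparisons and arithmetic operations take unit time.

Every nonnegative table with nondecreasing rows arises from a game with $\tilde s=s$. To see this, put $c_i=1$ and $s_i^0=0$. Give $b_i$ slope $1/(K-\frac12)$ on $[s_i^{K-1},s_i^K]$ and slope $0$ beyond $s_i^n$.

In the basic model, the totals $t_i=\sum_j\min\{x_i,x_j\}$ are ordered in the same way as the $x_i$. Put $k_i=|\{j:t_j\ge t_i\}|$ and $k_i^\uparrow=1+|\{j:t_j>t_i\}|$. A small increase in $x_i$ changes $t_i$ at rate $k_i^\uparrow$, and a small decrease changes it at rate $k_i$. Also, $x_i=0$ gives $t_i=0$. Hence every equilibrium satisfies the local conditions
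$$\tilde s_i^{\,k_i^\uparrow}\le t_i\le s_i^{\,k_i}.\tag{1}$$

## 3 Equilibria

### 3.1 The clock

The clock maintains a level $z\in L$, initially $0$, and a set $R$ of *active* agents, initially $[n]$. Every other agent has a fixed collection level.

For active $i$, let $\bar U_i(y)$ be its payoff from collecting $y$ when the retired agents keep their levels and the other active agents collect $\infty$. Let $\rho_i$ be the largest maximizer of $\bar U_i$ on $L$. Two moves are *legal*.

- **Raise** $z$ to a larger $z'\in L$, provided $\rho_i\ge z'$ for all $i\in R$.
- **Retire** an agent $i\in R$ and fix $x_i=z$, provided $\rho_i\le z$.

A *run* is a finite sequence of legal moves that ends when $R$ becomes empty. Runs exist: repeatedly choose an active agent with the least $\rho_i$, raise to $\rho_i$ if it exceeds $z$, and retire that agent.

### 3.2 Deviation Lemmas

Fix a run and let $X^*$ be its output.

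**Lemma 3.1 (Moving down or up).** For every agent $i$:

(a) The function $y\mapsto U_i(y,X^*_{-i})$ is nondecreasing on $L\cap[0,x_i^*]$.

(b) If $x_i>x_i^*$, and $x_j\le x_j^*$ for every $j$ retired before $i$, then $U_i(X)<U_i(X^*)$.

In particular, $X^*$ is a Nash equilibrium.

*Proof.* For (a), assume $x_i^*>0$ and consider the raise that brought $z$ to $x_i^*$. At that moment $\rho_i\ge x_i^*$, and every active agent ends at level at least $x_i^*$. By (F1), $\bar U_i(y)=U_i(y,X^*_{-i})$ for $y\le x_i^*$. Now apply (F3).

For (b), consider the moment when $i$ retires, so that $\rho_i\le x_i^*$. Properties (F2), (F3) and (F1), in that order, give
$$U_i(X)\le\bar U_i(x_i)<\bar U_i(x_i^*)=U_i(X^*).\qquad\square$$

For a profile $X\ne X^*$, define the *disagreement level*
$$z=\min\{\min\{x_i,x_i^*\}:x_i\ne x_i^*\},$$
and the sets
$$D^+=\{i:x_i^*=z<x_i\},\qquad D^-=\{i:x_i=z<x_i^*\}.$$
Then $X\wedge z=X^*\wedge z$, and $D^+\cup D^-$ is nonempty.

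**Lemma 3.2 (First disagreement).** Suppose $D^+\ne\emptyset$, and let $i$ be its first member to retire. Then $U_i(y,X_{-i})\le U_i(X^*)$ for every $y\in L$. Equality holds at $y=z$, and the inequality is strict for $y>z$. In particular, $i$ is not best responding in $X$.

*Proof.* For $y\le z$, (F1) gives $U_i(y,X_{-i})=U_i(y,X^*_{-i})$, and Lemma 3.1(a) applies.

Let $y>z$. An agent $j$ retired before $i$ has $x_j^*\le z$. If $x_j>x_j^*$, the definition of $z$ forces $x_j^*=z$. Then $j\in D^+$, contrary to the choice of $i$. So Lemma 3.1(b) applies to $(y,X_{-i})$. $\square$

### 3.3 Maximal Equilibrium

**Theorem 3.3 (Extremality).** Every run has the same output $X^*$. When profiles are sorted in increasing order, $X^*$ is lexicographically greater than every other Nash equilibrium.

*Proof.* Fix a run with output $X^*$, and let $X\ne X^*$ be an equilibrium. Lemma 3.2 gives $D^+=\emptyset$, so $D^-\ne\emptyset$. The two profiles have the same entries below $z$, and $X$ has strictly more entries equal to $z$. Thus the sorted $X^*$ is lexicographically greater. At most one equilibrium has this property, so the output does not depend on the run. $\square$

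The moves have a simple form in the graph model. For active $i$, let $K_i$ count $i$ and its active neighbors. Let $\tau_i$ be $K_iz$ plus the collections of its retired neighbors. For $y\ge z$ we have $\bar U_i(y)=b_i(\tau_i+K_i(y-z))-c_iy$. Taking the largest maximizer over $y\ge z$ gives
$$\max\{\rho_i,z\}=z+\frac{(s_i^{K_i}-\tau_i)^+}{K_i}.\tag{2}$$

In the basic model, all active agents have the same count $K=|R|$ and the same total, which we call $\ell$. The moves become:

- **Raise** $\ell$ to $\ell'$ if $s_j^K\ge\ell'$ for all $j\in R$. This adds $(\ell'-\ell)/K$ to $z$.
- **Retire** $j$ with total $t_j=\ell$ if $s_j^K\le\ell$.

Algorithm 1 of [HPY26] is the run that always retires an agent minimizing $s_j^K$. Hence $X^*$ is their maximal equilibrium, and any other run also computes it.

## 4 Computational Complexity

This section concerns the basic model.

### 4.1 An $O(n\log n)$ Algorithm

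A query at a column $p\le K$ is useful whatever its answer. If $s_j^p$ is large, we can ignore $j$ until $\ell$ reaches $s_j^p$ or $K$ falls below $p$. If $s_j^p\le\ell$, we can retire $j$ without another query once $K\le p$. The algorithm uses the first observation to recurse on a quarter of the agents, and the second to pay for its work.

Let $H=\lceil\log_2n\rceil$. For $0\le h\le H$, an *$h$-block* is a set $\{(r-1)2^h+1,\dots,r2^h\}$ with $r\ge1$. Let $p_h$ be the least element of the $h$-block containing the current $K$. Thus $p_0=K$, and no $p_h$ ever increases.

Each agent has a *label* $\lambda_j$, initially $H+1$. Labels only decrease, and we maintain the invariant
$$j\in R\ \text{ and }\ \lambda_j\le H\quad\Longrightarrow\quad s_j^{\,p_{\lambda_j}}\le\ell.\tag{3}$$
In particular, an agent with label $0$ may be retired. The variables $R$, $K=|R|$, $\ell$ and the labels are global.

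**Algorithm 1 (Fast Maximal Equilibrium).** Set $R=[n]$ and $\ell=0$, and call Advance$([n],\infty,H)$.

```
Flush:
    while some active agent j has label 0:
        retire j                                   // K drops by one
        for each h in {1,...,H} such that 2^h divides K:
            give label 0 to all active agents with label h

Advance(A, u, g):
 1  I ← the g-block containing K
 2  while ℓ < u and K ∈ I:
 3      A ← A ∩ R;  a ← |A|
 4      if a = 0:  ℓ ← u;  return
 5      if g = 0:
 6          choose j ∈ A minimizing s_j^K;  ℓ ← max{ℓ, min{u, s_j^K}}
 7          if s_j^K ≤ ℓ:  λ_j ← 0;  Flush
 8          return
 9      λ ← the (⌊a/8⌋+1)-th smallest label in A;  h ← min{g, λ} − 1
10      query v_j = s_j^{p_h} for all j ∈ A
11      Q ← the ⌊a/4⌋+1 agents of A with smallest v_j   // ties arbitrary
12      choose j* ∈ Q with largest v_j;  w ← v_{j*}
13      Advance(Q \ {j*}, min{u, w}, h)
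14      if ℓ ≥ w:  λ_j ← min{λ_j, h} for all j ∈ Q ∩ R;  Flush
```

**Theorem 4.1 (Correctness and running time).** Algorithm 1 computes the maximal equilibrium in $O(n\log n)$ time.

*Proof.* Call one execution of lines 9–14 a *round*, with *size* $a$ and *height* $h$. Every label change in Advance is followed by Flush. So no active agent has label $0$ when a round begins, and $0\le h<g$.

**Step 1: Every move is legal.** We claim that throughout each call,
$$s_j^{\min I}\ge u\quad\text{for all }j\in R\setminus A.\tag{4}$$
This is vacuous for the initial call. The block of the call in line 13 has least element $p_h\ge\min I$. Active agents outside $A$ therefore have $s_j^{p_h}\ge u$. Agents of $A$ that are not passed on have $s_j^{p_h}\ge w$. So (4) holds for the new call, and it persists as agents retire.

Since $K\in I$ in lines 4 and 6, condition (4) makes the raises there legal. The only call with $u=\infty$ is the initial one. In that call $A\cap R=R$ is nonempty whenever $K\in I$, so $\ell$ stays finite.

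Invariant (3) survives increases of $\ell$ and decreases of $K$. Line 7 clearly preserves it. Line 14 preserves it because $v_j\le w\le\ell$ for $j\in Q$, and $p_h$ has not increased since line 10. When Flush changes a label from $h$ to $0$, the new $K$ is divisible by $2^h$. Just before that retirement, $p_h$ was therefore $K+1$, so $s_j^K\le s_j^{K+1}\le\ell$. Thus (3) always holds, and every retirement is legal.

We record two further facts.

(i) When a call returns, either $\ell\ge u$ or $K\notin I$. This follows from lines 2–8.

(ii) Suppose an active agent has label at most $h\le H$, and $K$ later leaves its current $h$-block. Then the agent has retired by the end of the Flush in which this happens. Indeed, the first value of $K$ outside the block is divisible by $2^{h'}$ for every $h'\le h$.

**Step 2: Three kinds of rounds.** By (i), after line 13 we have $\ell\ge w$, or $\ell\ge u$, or $K$ has left the $h$-block in which the round began. Classify the round as follows.

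- *Kind 1:* $\ell\ge w$ at the test in line 14.
- *Kind 2:* not kind 1, but $K$ has left the $h$-block and $h<g-1$.
- *Kind 3:* any other round.

A round nested inside another has smaller height. Hence rounds of the same height are disjoint in time. Fix a height $h\in\{0,\dots,H-1\}$.

In a round of kind 1, line 9 ensures that at most $\lfloor a/8\rfloor$ agents of $A$ start with label at most $h$. Since $|Q|>a/4$, more than $a/8$ agents start the round active with label above $h$, and end it retired or with label at most $h$. Each agent does this in at most one round of height $h$. So the rounds of kind 1 and height $h$ have total size at most $8n$.

In a round of kind 2, we have $\lambda=h+1$. So more than $a/8$ agents start the round active with label at most $h+1$. After this round and one more of the same kind and height, $K$ has left two different $h$-blocks. It has therefore left the original $(h+1)$-block, and by (ii) these agents have retired. Each agent is thus counted at most twice. So the rounds of kind 2 and height $h$ have total size at most $16n$.

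In a round of kind 3, either $\ell\ge u$, or $h=g-1$ and $K$ leaves one half of $I$. Unless this is the last round of its call, $K$ must pass from the upper half of $I$ to the lower half. So each call has at most two rounds of kind 3.

These bounds show, by induction on $g$, that every call terminates. By (i), the initial call ends with $K=0$. The algorithm therefore performs a run, and by Theorem 3.3 its output is $X^*$.

**Step 3: Total work.** Let $W$ be the total size of all rounds. A round of size $a$ makes one call, on at most $a/4$ agents. The input sets of all calls thus have total size at most $n+W/4$. By Step 2,
$$W\le24nH+2\,(n+W/4),\qquad\text{so}\qquad W\le48nH+4n.$$

With linear-time selection [BFP+73], a round takes $O(a)$ time, apart from its recursive call and Flush. Lines 3–8, apart from Flush, take time linear in the size of the preceding round of the same call, or of the call's input if there is no such round.

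Keep the active agents in doubly linked lists, one for each label. Flush then costs $O(1)$ per invocation, $O(H+1)$ per retirement, and $O(1)$ for each label set to $0$. The total time is $O(W+n(H+1))=O(n\log n)$. $\square$

**Minimal equilibrium.** The minimal totals $T^{\min}$ are given by the following rule [HPY26, Appendix A]. For $K=1,\dots,n$, select a remaining agent maximizing $\tilde s_j^K$, and assign it the minimum of this level and the previously assigned total.

Let $M=\max_j\tilde s_j^n$. The table with entries $M-\tilde s_j^{\,n+1-K}$ is nonnegative and has nondecreasing rows. On this table the rule becomes a run with totals $M-t_j^{\min}$. So Algorithm 1 also finds the minimal equilibrium in $O(n\log n)$ time.

### 4.2 A Matching Lower Bound

We construct games whose only equilibrium encodes most of a hidden permutation, although each query reveals at most one bit.

**Theorem 4.2 (Query lower bound).** Suppose a randomized algorithm makes at most $q$ level queries and, on every $n$-agent game of the basic model, outputs some Nash equilibrium with probability at least $1/2$. Then
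$$q\ge n\log_2n-n\log_2\log_2n-O(n).$$

*Proof.* **Step 1: The games.** Let $\gamma=\lceil\log_2n\rceil$ and $\varphi(k)=n+1-\lceil k/\gamma\rceil$. The function $\varphi$ is nonincreasing and maps $[n]$ into $[n]$. Call $k\in[n]$ *marked* if $\gamma$ divides $k$ or $k=n$. There are $\mu=\lceil n/\gamma\rceil$ marked numbers.

Put $\alpha_j=\varphi(j)$ for marked $j$, and $\alpha_j=0$ otherwise. For each permutation $\pi$ of $[n]$ that fixes the marked numbers, Section 2.2 provides a game with
$$\tilde s_j^K=s_j^K=\begin{cases}\alpha_j,&K\le\pi(j),\\ n+1,&K>\pi(j).\end{cases}$$

**Step 2: Every equilibrium has $t_j=\varphi(\pi(j))$ for all $j$.** Suppose $t_j>\varphi(\pi(j))$, and choose such a $j$ with $\pi(j)$ largest. Every $i$ with $\pi(i)>\pi(j)$ has $t_i\le\varphi(\pi(i))<t_j$. Hence $k_j\le\pi(j)$. By (1), $t_j\le\alpha_j\le\varphi(\pi(j))$, a contradiction.

Now suppose $t_j<\varphi(\pi(j))$, and choose such a $j$ with $\pi(j)$ smallest. By (1), every marked agent $i$ has $t_i\ge s_i^1=\varphi(i)$, so $j$ is unmarked. The $\pi(j)-1$ agents with smaller $\pi$ have totals above $t_j$. So does the first marked agent $i>\pi(j)$, because $\varphi(i)=\varphi(\pi(j))$. Thus $k_j^\uparrow\ge\pi(j)+1$. By (1), $t_j\ge n+1$, again a contradiction.

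**Step 3: Counting.** Fix the random choices so that the algorithm succeeds on at least half of these $(n-\mu)!$ games. Each query has at most two possible answers, so there are at most $2^q$ outputs. A correct output determines every $\varphi(\pi(j))$, which leaves at most $\gamma^n$ permutations. Therefore
$$2^q\gamma^n\ge\frac{(n-\mu)!}{2}\ge\frac{n!}{2n^{\mu}}.$$
Since $\mu\log_2n=O(n)$, taking logarithms proves the theorem. $\square$

## 5 Truthfulness and Pareto Optimality

We return to the general model of Section 2.1.

### 5.1 Mechanism Models

A *cap mechanism* is specified by a rule $F$ that maps reported types to caps $\hat X\in L^n$. After seeing the caps, agent $i$ collects any amount $x_i\in L$ and submits any amount $\sigma_i\le\min\{x_i,\hat x_i\}$. It keeps all of its own data and receives $\min\{\sigma_i,\sigma_j\}$ samples from each $j\ne i$. An agent who submits less than its cap is not excluded.

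An agent is *honest* if it reports its type and then collects and submits exactly its cap. Since $\min\{\sigma_i,\sigma_j\}\le\min\{x_i,\hat x_i,\hat x_j\}$, the realized payoff $V_i$ always satisfies
$$V_i\le U_i(x_i,\hat X_{-i}\wedge\hat x_i).\tag{5}$$

Model 1 of [HPY26] forces each agent to submit $\hat x_i$. Their Model 2 imposes the cap and also denies all data to agents who submit less. Inequality (5) holds in both models, so the next theorem covers them too.

### 5.2 Truthfulness Under a Cap

**Theorem 5.1 (Truthfulness against coalitions).** Let $F$ select the maximal equilibrium of the reported game. Let $X^*$ be its output on the true types, and $\hat X$ its output on arbitrary reports.

(a) If $\hat X=X^*$, then $V_i\le U_i(X^*)$ for all $i$, whatever is collected and submitted.

(b) If $\hat X\ne X^*$, then some agent $i$ who misreported has $V_i\le U_i(X^*)$, whatever is collected and submitted. If the true types are strict, this agent also has $U_i(\hat X)<U_i(X^*)$.

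Thus no coalition can make all its members strictly better off by departing from honesty. With strict types and full enforcement, every manipulation that changes the outcome strictly hurts one of the liars.

*Proof.* Part (a) follows from (5), (F2) and the fact that $X^*$ is an equilibrium. For (b), form $z$, $D^+$ and $D^-$ for the profile $X=\hat X$.

**Case 1: $D^+\ne\emptyset$.** Take the agent $i$ given by Lemma 3.2. Under its true type, it is not best responding in $\hat X$. But $\hat X$ is an equilibrium of the reported game, so $i$ misreported. By (5), (F2) and the lemma,
$$V_i\le U_i(x_i,\hat X_{-i})\le U_i(X^*).$$
Since $\hat x_i>z$, the lemma also gives $U_i(\hat X)<U_i(X^*)$.

**Case 2: $D^+=\emptyset$.** Then $D^-\ne\emptyset$. Apply Lemma 3.2 in the reported game, with the roles of $\hat X$ and $X^*$ exchanged. It gives an agent $i\in D^-$ who, under its reported type, is not best responding in $X^*$. Since $X^*$ is an equilibrium of the true game, $i$ misreported.

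Its cap is $z$, and $\hat X\wedge z=X^*\wedge z$. By (5) and (F2),
$$V_i\le U_i(x_i,X^*_{-i}\wedge z)\le U_i(x_i,X^*_{-i})\le U_i(X^*).$$
Finally, (F1) gives $U_i(\hat X)=U_i(z,X^*_{-i})$. For a strict type this is less than $U_i(X^*)$, because $z\ne x_i^*$. $\square$

Removing the cap gives Model 3 of [HPY26]. They show that their rule fails there, using step-function benefits. A concave version of their example rules out every rule.

**Proposition 5.2 (The cap is needed).** Without the cap, no recommendation rule makes honesty an equilibrium for all two-agent games of the basic model. This holds even if recommendations are randomized and private.

*Proof.* Suppose such a rule exists. Let $c_1=c_2=1$ and $b_2(t)=2\min\{t,8\}$.

If $b_1\equiv0$, then $x_1=0$ is strictly dominant, and agent 2's unique best response to it is $8$. So the rule must recommend $(0,8)$ almost surely.

If $b_1(t)=2\min\{t,10\}$, then every $x_1<5$ is strictly dominated by $5$. Against every $x_1\ge5$, agent 2's unique best response is $4$. Against $4$, agent 1's unique best response is $6$. So the rule must recommend $(6,4)$ almost surely, and agent 1 earns $14$. By reporting $b_1\equiv0$ and then collecting $5$, it earns $15$. $\square$

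### 5.3 Pareto Optimality for Every Coalition

A profile is a *strong equilibrium* if no coalition has a deviation that strictly helps all its members. The maximal equilibrium also withstands deviations that leave some members indifferent.

**Theorem 5.3 (Coalitional Pareto optimality).**

(a) Suppose every agent with $x_i\ne x_i^*$ has $U_i(X)\ge U_i(X^*)$. Then $U_j(X)\le U_j(X^*)$ for every agent $j$. If types are strict, then $X=X^*$.

(b) If types are strict, $X^*$ is the only strong equilibrium.

For the coalition of all agents, part (a) gives the global Pareto optimality theorems of [HPY26] for this equilibrium.

*Proof.* (a) If some agents have $x_i>x_i^*$, the first of them to retire is strictly worse off by Lemma 3.1(b). Hence $X\le X^*$. For every $j$,
$$U_j(X)\le U_j(x_j,X^*_{-j})\le U_j(X^*).$$
For a strict type, the last inequality is strict when $x_j\ne x_j^*$. The hypothesis then forces $X=X^*$.

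(b) Let $X\ne X^*$ be a Nash equilibrium. By Lemma 3.2, $D^+=\emptyset$ and $D^-\ne\emptyset$. Let $z'$ be the smallest entry of $X$ or $X^*$ that exceeds $z$. Obtain $X'$ from $X$ by moving every member of $D^-$ to $z'$. Then $X'\wedge z'=X^*\wedge z'$, so every $i\in D^-$ has
$$U_i(X')=U_i(z',X^*_{-i})>U_i(z,X^*_{-i})=U_i(X).$$
The inequality holds because $U_i(\cdot,X^*_{-i})$ is concave and its unique maximizer on $L$ is $x_i^*\ge z'$. Thus $X$ is not strong, while $X^*$ is strong by (a). $\square$

### 5.4 Uniqueness of the Mechanism

For $r\in L$, the type *committed to $r$* has $B_i(\xi)=2\min\{\xi_i,r\}$ and $C_i(x)=x$. Its unique optimal collection is $r$, whatever the others do.

**Theorem 5.4 (Uniqueness).** Let each agent's type range over a set of strict types that includes all committed types. Let $F$ be a deterministic rule. Honesty is a Nash equilibrium of the cap mechanism at every type profile if and only if $F$ always selects $X^*$.

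*Proof.* Sufficiency is Theorem 5.1. For necessity, fix a type profile $\theta$ with maximal equilibrium $X^*$. For $S\subseteq[n]$, let $\theta^S$ keep the types of the agents in $S$ and commit each $j\notin S$ to $x_j^*$. We show by induction on $|S|$ that $F(\theta^S)=X^*$.

Put $X=F(\theta^S)$. A committed agent collects its cap only if the cap equals its commitment. So $x_j=x_j^*$ for $j\notin S$, which settles the case $S=\emptyset$.

An agent $i\in S$ could report that it is committed to $x_i^*$ and then obey. By induction, the outcome would be $X^*$. Hence $U_i(X)\ge U_i(X^*)$ for all $i\in S$. Theorem 5.3(a), applied to $\theta$, gives $X=X^*$. Taking $S=[n]$ completes the proof. $\square$

## 6 Graph-Restricted Fair Exchange

Sections 3 and 5 already apply to graphs, so only computation remains. Agents now have different counts $K_i$, and we let each conduct its own binary search. Let $d_i$ be the degree of $i$ and $m$ the number of edges.

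**Theorem 6.1 (Few queries on graphs).** In the graph model, $X^*$ can be computed in $O((n+m)\log n)$ time with at most $\lfloor\log_2(d_i+1)\rfloor+1$ queries to each agent $i$.

*Proof.* For each active agent keep an integer $f_i$, initially $0$, such that $f_i=0$ or $s_i^{f_i}\le\tau_i$. This condition persists because $\tau_i$ never decreases. Call $i$ *due* if $K_i\le f_i$. By (2), a due agent may be retired.

Every other active agent holds a *probe* $q_i$ with $f_i<q_i\le K_i$. A new probe is placed at $f_i+\lceil(K_i-f_i)/2\rceil$, and that level is queried. The agent's *key* is
$$e_i=z+\frac{(s_i^{q_i}-\tau_i)^+}{K_i}.$$
By (2), $e_i\le\max\{\rho_i,z\}$. Repeat the following until all agents have retired.

- If some agent is due, retire it and update its active neighbors. A neighbor $j$ with $K_j<q_j$ receives a new probe unless it is due.
- Otherwise, take an agent $i$ with the smallest key. If $e_i>z$, raise $z$ to $e_i$. This is legal and changes no key. Now $s_i^{q_i}\le\tau_i$, so set $f_i=q_i$ and give $i$ a new probe unless it is due.

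Suppose a probe is placed when $K_i-f_i=\Delta$. When it is discarded, either $f_i$ has risen to $q_i$ or $K_i$ has fallen below $q_i$. In both cases the new gap is at most $\lfloor\Delta/2\rfloor$. The initial gap is $d_i+1$, which gives the query bound.

Every step retires an agent or discards a probe, so the procedure is a run and outputs $X^*$. For each agent, store $K_i$ and the sum of its retired neighbors' collections, and keep the keys in a heap. There are $O(n+m)$ neighbor updates and probes, each costing $O(\log n)$. $\square$

On the complete graph this procedure uses at most $n\log_2n+n$ queries. Together with Theorem 4.2, it shows that the deterministic and randomized query complexities of finding an equilibrium are both $(1+o(1))\,n\log_2n$.

## 7 Discrete Fair Exchange

Sections 3 and 5 also cover $L=\mathbb Z_{\ge0}$. For computation with interchangeable samples, define the *discrete levels*
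$$s_i^K=\min\{t\in\mathbb Z_{\ge0}:b_i(t+K)-b_i(t)<c_i\}.$$
They are finite because $b_i'\to0$, and nondecreasing in $K$ because $b_i$ is nondecreasing.

**Theorem 7.1 (Discrete algorithms).** Theorems 4.1 and 6.1 hold for integer collection, with queries to the discrete levels.

*Proof.* By concavity, the defining inequality holds at an integer $t$ exactly when $t\ge s_i^K$. Hence (2) holds with its fraction rounded up. Rounding up the keys in the same way proves the discrete version of Theorem 6.1.

For Algorithm 1, let $\ell_0$ be the total of the most recently retired agent, initially $0$. Immediately before each retirement, replace $\ell$ by $\ell_0+K\delta$, where $\delta=\lceil(\ell-\ell_0)/K\rceil$.

If $\delta>0$, the raises since the last retirement ensure that, before rounding, $\ell\le s_j^K$ for all active $j$. So $\delta\le\lceil(s_j^K-\ell_0)/K\rceil$ for all of them. These raises and the rounding together form one legal raise of $z$ by $\delta$. The retirement is then legal by (3).

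The rest of the proof of Theorem 4.1 is unaffected by this additional increase of $\ell$. $\square$

## 8 Discussion and Open Questions

The incentive guarantees of fair exchange rest on truncation, positive spillovers and concavity. Interchangeable samples are needed only for the fast algorithms. In the general model, the simplest run uses $O(n^2)$ one-dimensional concave maximizations, and we do not know whether fewer suffice.

Our lower bound concerns level queries. It does not exclude a faster algorithm for a particular family of explicitly given benefit functions. On graphs, it is open whether the running time can be reduced to $O(m+n\log n)$.

Finally, agents in our model may hold different kinds of data, but each chooses a single quantity. An agent who divides its effort among several kinds has no single time at which to retire, so the clock does not apply. That setting remains open, as does the question in [HPY26] about fabricated data.
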